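\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vn}{\par\medskip\noindent}
\newcommand{\B}{\hfill$\Box$}
\newcommand{\pt}{\par\bigskip\noindent\refstepcounter{subsection}\textbf{(\thesubsection)}\ }
\begin{document}

\title{Newton polygons of $p$-divisible groups\\ with a given $p$-kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Introduction.} Suppose we know the kernel $G=X[p]$ of a $p$-divisible group $X$. What can its Newton polygon $\cN(X)$ be? Oort \cite{Min} proved that a \emph{minimal} kernel determines $X$. He ended that paper, in 4.3, with the problem of finding rules which connect $\cN(X)$ and $X[p]$ in general.

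We give such a rule. The group scheme $G$ is described by cyclic words, and each word defines a corridor in the plane. Pull a string taut in every corridor and sort the slopes. This gives a polygon $\cT(G)$. In the simplest case, where $G$ is indecomposable and the first and last sides of $\cT(G)$ have no interior lattice points, the rule reads:
\begin{center}
\emph{no polygon with a point below $\cT(G)$ occurs,\\ and every polygon strictly above $\cT(G)$ does occur.}
\end{center}
The full statement \ref{main} allows arbitrary sides and decomposable $G$; see \ref{pol} for abelian varieties. Polygons which \emph{touch} $\cT(G)$ meet real obstructions, and we find these in the minors of one matrix over the ground field, see \ref{contact}. On the way we extend Oort's theorem to every $G$: if $\cN(X)=\cT(G)$, then $X$ modulo a power of $\alpha_p$ is minimal, see \ref{low}. The problem is not settled in all cases; what remains is listed in \ref{open}.

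\vn
\textbf{Remark} (motivation and earlier work). For abelian varieties the question is which Ekedahl--Oort strata of $\mathcal A_g$ meet which Newton strata. It is also a case of the non-emptiness problem for affine Deligne--Lusztig varieties.
\begin{description}
\item[The lowest polygon] was determined by Harashita \cite{Ha1,Ha2} and Viehmann \cite{Vi1}. Formulas using the quantum Bruhat graph are due to Mili\'cevi\'c \cite{Mi} and Schremmer \cite{Sch}. The taut string is another description of this polygon.
\item[The highest polygon] was determined by Viehmann \cite{Vi2}, after G\"ortz, He and Nie \cite{GHN} had decided when the isoclinic polygon occurs. For $\mathcal A_g$ see also \cite{Mu,Sh}.
\item[In between] there are algorithms which treat one pair at a time \cite{GHKR,He,Zi}. All intermediate polygons are known to occur for $a$-number one \cite{NP}, for cordial types \cite{MV} and for types of Coxeter form \cite{HNY,SSY}. The intersections have been tabulated for $g\le5$, and for $g=5$ gaps appear \cite{GLP}. Theorems \ref{main}, \ref{pol} and \ref{contact} concern this intermediate range, with no bound on the height or the $a$-number.
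\end{description}

\noindent
We work over an algebraically closed field $k$ of characteristic $p$, with Witt ring $W$ and Frobenius $\sigma$. Dieudonn\'e theory is covariant. \'Etale and multiplicative parts split off, so we take $G$ local-local. Newton polygons are lower convex with integral break points, and polygons being compared have the same end points. Algebraic groups are identified with their groups of $k$-points.

\section{Notation and the main results}

\pt\label{words}\textbf{Words.} Let $I$ be a finite set, with a permutation $\tau$ and a function $\ep:I\to\{0,1\}$. The cycles of $\tau$ are cyclic \emph{words} in $0$ and $1$; we require that no word is a proper power. On $M=\bigoplus_{i\in I}We_i$ define a $\sigma$-linear map by
$$\Phi(e_i)=p^{\ep_i}e_{\tau i}.$$
This is the Dieudonn\'e module of a $p$-divisible group; let $G$ be its $p$-kernel. We use the following known facts.
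\begin{itemize}
\item Every $\mathrm{BT}_1$ over $k$ arises in this way, and the words correspond to its indecomposable summands. A $\mathrm{BT}_1$ is determined by the dimensions of the members of its canonical filtration and of their images under Frobenius. See \cite{Kr,Mo}.
\item The Dieudonn\'e modules of the groups $X$ with $X[p]\cong G$ are, up to isomorphism, the $(M,u\Phi)$ with $u\in\mathrm{GL}(M)$ and $u\equiv1 \bmod p$. The same holds with a principal quasi-polarization and $u$ symplectic. See \cite{Va}, Lemma 3.2.2, and \cite{Vi1}.
\end{itemize}
We say that a polygon $\xi$ \emph{occurs} if $\xi=\cN(X)$ for some $X$ with $X[p]\cong G$.

\pt\label{string}\textbf{The taut string.} Call the elements of $I$ \emph{points}. The \emph{step} $i$ leads from the point $i$ to the point $\tau i$. For $v\in[0,1]^I$ give this step the slope
$$s_i=\ep_i+v_{\tau i}-v_i .$$
Choose $v$ such that $\sum s_i^2$ is minimal. By strict convexity the $s_i$ are unique; we normalize $v$ to have minimum $0$ on each word. In a picture, draw the word as a periodic path with steps $(1,\ep_i)$. Then $v$ describes the taut string between this path and its translate by $(0,1)$. Put
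$$P=\{i\mid v_i=1\},\qquad Q=\{i\mid v_i=0\},\qquad s_i^-=s_{\tau^{-1}i}.$$
The derivative of $\sum s_j^2$ with respect to $v_i$ is $2(s_i^--s_i)$. Hence
\begin{equation}\label{taut}
s_i^-<s_i\ \Rightarrow\ i\in P,\qquad\qquad s_i^->s_i\ \Rightarrow\ i\in Q .
\end{equation}
So the string consists of straight segments between points of $P\cup Q$. In particular the $s_i$ are rational and $v_i\in\ZZ+\ZZ s_i$.

\vn
\textbf{Definition.} \emph{The \emph{taut polygon} $\cT=\cT(G)$ is the Newton polygon with slopes $s_i$, $i\in I$.}

\vn
For example, suppose all runs of equal letters have length at least $2$. Then a run $0^a$ contributes $a$ slopes $1/a$, and a run $1^b$ contributes $b$ slopes $1-1/b$.

As in \cite{Min}, $H(\xi)$ is the minimal $p$-divisible group with polygon $\xi$. It is a product of isosimple groups $H_{m,n}$.

\pt\label{low}\textbf{Theorem.} \emph{Let $G$ be any $\mathrm{BT}_1$.}\\
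\textbf{(a)} \emph{The polygon $\cT$ occurs, and every polygon which occurs lies on or above it.}\\
\textbf{(b)} \emph{If $X[p]\cong G$ and $\cN(X)=\cT$, there is an exact sequence}
$$0\to(\alpha_p)^{\#P}\to X\to H(\cT)\to0 .$$

\noindent
The \emph{range} of a word is the open interval between its smallest and its largest slope. Let $\la_{\min}$ and $\la_{\max}$ be the extreme slopes of $\cT$. We say that $G$ is \emph{linked} if $\la_{\min}<\la_{\max}$ and the ranges cover $(\la_{\min},\la_{\max})$. An indecomposable $G$ is linked unless $\cT$ is a straight line. Every $G$ is a sum of linked summands and of summands with a straight taut polygon.

A side of $\cT$ is \emph{primitive} if its only lattice points are its end points. Let $A$ be the lattice point of the first side next to the right end of that side. Let $B$ be the lattice point of the last side next to its left end. If these two sides are primitive, $A$ and $B$ are the end points of $\cT$.

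\pt\label{main}\textbf{Theorem.} \emph{Let $G$ be linked. Every Newton polygon which lies strictly above $\cT$ between $A$ and $B$, and coincides with $\cT$ elsewhere, occurs.}

\pt\label{pol}\textbf{Theorem.} \emph{Let $S_G\subset\mathcal A_g\otimes k$ be the Ekedahl--Oort stratum with $p$-kernel $G$.}\\
\textbf{(a)} \emph{The lowest Newton polygon on $S_G$ is $\cT$.}\\
\textbf{(b)} \emph{Suppose $G=G_0\oplus G'\oplus(G')^D$, where $G_0$ is indecomposable with range $(\la_{\min},\la_{\max})\ne\emptyset$; here $G'$ may be zero. Then $S_G$ meets the Newton stratum of every symmetric polygon as in} \ref{main}.

\pt\label{K}\textbf{A matrix.} Put $E=k^I$. For $\la\in\RR$ let $D_\la\subset E\times E$ be the group of pairs $(y,x)$ such that, for every step $i$,
$$y_i=0\ \text{ if } s_i<\la,\qquad x_{\tau i}=y_i^p\ \text{ if } s_i=\la,\qquad x_{\tau i}=0\ \text{ if } s_i>\la .$$
There are only finitely many different $D_\la$. For $U\in\mathrm{GL}(E)$ put
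$$K_\la(U)=\{x\in E\mid (Ux,x)\in D_\la\}.$$
We mostly take $U=1+Z$ with $Z\in\Hom(k^P,k^Q)$. Suppose $\la$ is not a slope of $\cT$. The sets
$$R_\la=\{i\mid s_i^-<\la<s_i\}\subset P,\qquad C_\la=\{i\mid s_i^->\la>s_i\}\subset Q$$
have the same size, and define a square submatrix $Z_\la:k^{R_\la}\to k^{C_\la}$. By \eqref{taut}, projection to $k^{R_\la}$ identifies $K_\la(1+Z)$ with $\Ker Z_\la$.

Let $\ell_\la$ be the line of slope $\la$ which supports $\cT$ from below. For $\xi$ on or above $\cT$ put $\Lambda(\xi)=\{\la\mid\xi\cap\ell_\la=\emptyset\}$. This records the vertices and sides of $\cT$ which $\xi$ misses.

\pt\label{contact}\textbf{Theorem.} \emph{Let $G$ be any $\mathrm{BT}_1$.}\\
\textbf{(a)} \emph{A set $\Lambda$ equals $\Lambda(\xi)$ for some occurring $\xi$ if and only if there is a $Z$ such that $K_\la(1+Z)$ is infinite exactly for $\la\in\Lambda$.}\\
\textbf{(b)} \emph{Let $\xi$ lie on or above $\cT$. Assume that each non-primitive side of $\cT$ is contained in $\xi$ or disjoint from $\xi$. If there is a $Z$ as in} (a) \emph{for $\Lambda(\xi)$, with all $\dim K_\la(1+Z)\le1$, then $\xi$ occurs.}

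\section{A norm}\label{norm}

\pt We use the string as a norm on $N=M[1/p]$:
$$v\Big(\sum x_ie_i\Big)=\min_i\,(\ord x_i+v_i).$$
Then $v(\Phi e_i)=v(e_i)+s_i$. For minimal $G$ this is the function $v$ of \cite{Min}, 2.5.

Let $\cP$ be the group of linear automorphisms of $N$ preserving $v$. Let $\cP^+$ be the subgroup of those $u$ with $v(ux-x)>v(x)$ for all $x\ne0$. Grade $E$ by giving the $i$-th basis vector the \emph{degree} $v_i \bmod\ZZ$; the part of degree zero is $k^P\oplus k^Q$. Let $\cG$ be the group of graded automorphisms of $E$.

For $u\in\cP$ let $U_{ji}$ be the residue of $p^{v_j-v_i}u_{ji}$ if $v_j-v_i\in\ZZ$, and zero otherwise. The map $u\mapsto U$ identifies $\cP/\cP^+$ with $\cG$. For $U\in\cG$ let $\cN(U)$ be the set of Newton polygons of the isocrystals $(N,u\Phi)$, where $u\in\cP$ lifts $U$.

\pt\label{family}\textbf{Proposition.} \emph{If $u\in\cP$ lifts some $1+Z$, then $(M,u\Phi)$ has $p$-kernel $G$. The polygons which occur are those in $\bigcup_Z\cN(1+Z)$.}

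\vn
\textbf{Proof.} The group $1+p\operatorname{End}(M)$ lies in $\cP$ and maps onto $\{1+Z\}$. So by \ref{words} it suffices to prove the first statement. We use cyclic shifts, as in \cite{He}.

Let $(i,n)\in I\times\ZZ$ stand for $p^ne_i$. It has \emph{level} $n$ and \emph{height} $n+v_i$. Identify $I$ with level $0$, and put $\varphi(i,n)=(\tau i,n+\ep_i)$. A total order $<$ on $I$ extends to $I\times\ZZ$ by comparing levels first. Let $M_\alpha$ be the lattice spanned by the elements $\ge\alpha$, and let $J_<$ be the stabilizer of all $M_\alpha$.

Write $i\prec j$ if $\varphi^{-m}(i)$ has lower level than $\varphi^{-m}(j)$, for the least $m>0$ at which the levels differ. If there is no such $m$, then $i$ and $j$ lie in different copies of one word, and we decide by a fixed numbering of the words. Call a pair \emph{inverted} if $<$ and $\prec$ disagree on it. Consider the condition
$$\varphi(i)<\varphi(j)\quad\text{for every inverted pair } i<j.\eqno(*)$$

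\noindent\textbf{(1)} \emph{Order $I$ by the $v_i$, breaking ties by $\prec$. This order satisfies $(*)$.}\\
Let $v_i<v_j$ and $j\prec i$. Let $\delta_l$ be the height of $\varphi^l(j)$ minus that of $\varphi^l(i)$. It suffices to show $\delta_1>0$. If the levels never differ, $\delta$ is constant. Otherwise, with $m$ as above, $\delta_{-m}\le0<\delta_0$. Suppose $-m<l\le0$ and $\delta_l>0$. Then $\tau^lj\notin Q$ and $\tau^li\notin P$, so \eqref{taut} gives $\delta_{l+1}-\delta_l\ge\delta_l-\delta_{l-1}$. Thus $\delta$ increases from the last index $l<0$ with $\delta_l\le0$ up to the index $1$. \B(1)

\vn\textbf{(2)} \emph{If $<$ satisfies $(*)$ and $u\in J_<$, then $(M,u\Phi)$ has $p$-kernel $G$.}\\
Suppose first that $\varphi^{-1}$ is increasing on $I$. For $pM\subset M_\alpha\subset M$ the lattices $\Phi M_\alpha+pM$ and $M\cap p^{-1}\Phi M_\alpha$ are then members of the chain. Hence they do not change when $\Phi$ is replaced by $u\Phi$. These two operations generate the canonical filtration, so the $p$-kernel does not change either.

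Otherwise there are neighbours $i<j$ with $\varphi^{-1}(i)>\varphi^{-1}(j)$. If these two predecessors have the same level, they do not form an inverted pair, by $(*)$. In either case the pair $i,j$ is inverted. Interchanging $i$ and $j$ gives an order $<'$ with one inverted pair fewer. It still satisfies $(*)$, and $\varphi(i)<'\varphi(j)$.

Write $u=ru_1$, where $r$ is an elementary matrix $e_i\mapsto e_i+ce_j$ with $c\in W$, and $u_1\in J_<\cap J_{<'}$. Then
$$r^{-1}(u\Phi)r=u_1(\Phi r\Phi^{-1})\Phi\in J_{<'}\Phi .$$
We conclude by induction on the number of inverted pairs. \B(2)

\vn
For the order in (1), the group $J_<$ contains $\cP^+$ and $1+p\operatorname{End}(M)$. \B\ref{family}

\pt\label{normal}\textbf{Lemma.} \emph{For $U\in\cG$ there are $g,g'\in\cG$ such that $\pi=g^{-1}Ug'$ is a permutation matrix, $(g,g')$ preserves every $D_\la$, and $\cN(U)=\cN(\pi)$. In particular $K_\la(U)=g'K_\la(\pi)$.}

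\vn
\textbf{Proof.} Consider the pairs $(g,g')\in\cG\times\cG$ with
$$g_{ji}=0\ \text{ if } s_j<s_i,\qquad g'_{\tau j,\tau i}=g_{ji}^p\ \text{ if } s_j=s_i,\qquad g'_{\tau j,\tau i}=0\ \text{ if } s_j>s_i .$$
They preserve $D_\la$. They form the zip group of two parabolic subgroups of $\cG$ and a Frobenius isogeny between their Levi quotients, all compatible with the diagonal torus. By \cite{PWZ}, Section 7, every orbit of such a group on a connected reductive group meets the normalizer of the torus. By Lang's theorem for the torus we may take the representative to be a permutation matrix.

The zip group is generated by diagonal and elementary pairs. Each of these is the reduction of a pair $(r,\Phi r\Phi^{-1})\in\cP\times\cP$. Indeed, conjugation by $\Phi$ adds $s_j-s_i$ to the amount by which $e_i\mapsto ce_j$ raises $v$. Since $r^{-1}(u\Phi)r=r^{-1}u(\Phi r\Phi^{-1})\Phi$, the set $\cN(U)$ is constant on orbits. \B

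\pt\label{stretch}\textbf{Stretches.} A permutation $\pi\in\cG$ joins the steps into new cyclic \emph{$\pi$-words}: step $i$ is followed by step $\pi\tau i$. Every step keeps its slope. At the \emph{junction} $j\in I$ we arrive with slope $s_j^-$ and leave with slope $s_{\pi j}$.

A \emph{$\la$-stretch} is a maximal sequence of junctions $j_0,\dots,j_m$, with $m\ge0$, joined by steps of slope $\la$. It is \emph{closed} if it is a whole $\pi$-word of constant slope $\la$. It is \emph{rising} if it is entered with slope $<\la$ and left with slope $>\la$, and \emph{falling} in the opposite case. Every $\pi$-word has as many rising as falling $\la$-stretches. No junction lies on both a rising and a falling stretch, even for different values of $\la$.

The condition $(\pi(x+y),x)\in D_\la$ splits into one system for each $\la$-stretch:
\begin{equation}\label{sys}
\begin{gathered}
x_{j_{l+1}}=(x_{j_l}+y_{j_l})^p,\\
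x_{j_0}=0\ \text{ if it is entered with slope}>\la,\\
x_{j_m}+y_{j_m}=0\ \text{ if it is left with slope}<\la .
\end{gathered}
\end{equation}
We read off the following.
\begin{itemize}
\item[(i)] $K_\la(\pi)$ has a factor $k$ for each rising stretch, a factor $\FF_{p^m}$ for each closed stretch with $m$ steps, and no other factors. Hence $\dim K_\la(U)\le\dim K_\mu(U)$ for $\mu$ close to $\la$.
\item[(ii)] For given $y$ there is a solution $x$ if and only if $\sum_l y_{j_l}^{p^{m-l}}=0$ on each falling stretch.
\item[(iii)] For $\pi=1$, each rising stretch meets $P$ and each falling stretch meets $Q$.
\end{itemize}

\pt\label{touch}\textbf{Lemma.} \emph{Every $\xi\in\cN(U)$ lies on or above $\cT$. It meets $\ell_\la$ if and only if $K_\la(U)$ is finite.}

\vn
\textbf{Proof.} We may take $U=\pi$. We use exterior powers, as in \cite{Ka}. The map $\wedge^l(u\Phi)$ has first slope $\xi(l)$, and it raises the induced norm by at least $\cT(l)$. Hence $\xi(l)\ge\cT(l)$, with equality if and only if the associated graded map of degree $\cT(l)$ is not nilpotent.

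Call a set $S$ of $l$ steps \emph{low} if its slopes add up to $\cT(l)$. The graded map sends the basis vector indexed by $S$ to a non-zero multiple of the one indexed by $\pi\tau S$ if $S$ is low, and to zero otherwise. So $\xi$ meets $\ell_\la$ if and only if there is a set $S$ such that every $(\pi\tau)^nS$ contains all steps of slope $<\la$ and none of slope $>\la$.

Such an $S$ cannot exist if some $\pi$-word has slopes on both sides of $\la$. If there is no such word, take for $S$ the union of the $\pi$-words with all slopes $\le\la$. Now apply \ref{stretch}(i). \B

\pt\textbf{Proof of \ref{contact}(a) and \ref{low}.} By \ref{family} and \ref{touch} we obtain \ref{contact}(a) and the inequality in \ref{low}(a). For general $Z$ all $Z_\la$ are invertible. Then the Newton polygon contains all vertices of $\cT$, so it equals $\cT$.

For \ref{low}(b) let $\cF=u\Phi$ have polygon $\cT$. Choose $e>0$ with all $ev_i\in\ZZ$, and put $W'=W[p^{1/e}]$, with $\sigma$ fixing $p^{1/e}$. On the lattice $M'=\bigoplus W'p^{-v_i}e_i$ the map $\cF$ has elementary divisors $p^{s_i}$. Split $M'$ into the parts where $p^{-\la_{\min}}\cF$ is bijective and where it is topologically nilpotent. The rank of the first part is the multiplicity of $\la_{\min}$ in $\cT$, so the second part has the remaining elementary divisors. Repeating this, we see that $v$ splits along the slope decomposition $N=\bigoplus N_\la$, and that $v(\cF x)=v(x)+\la$ on $N_\la$.

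Hence $H=\{x\mid v(x)\ge0\}$ is a sum of lattices $H_\la\subset N_\la$. Write $\la=n/h$ in lowest terms. Then $p^{-n}\cF^h$ is bijective on $H_\la$, so its fixed points span $H_\la$. They are stable under $W(\FF_{p^h})$ and under $p^a\cF^b$, where $a+b\la=1/h$. Thus they form a torsion-free module over the maximal order of a division algebra. Such a module is free, so $H_\la$ is the Dieudonn\'e module of a power of $H_{h-n,n}$.

Finally, $H/M$ has length $\#P$. It is killed by $\cF$ and $p\cF^{-1}$, because both raise $v$ strictly and $\{x\mid v(x)>0\}\subset M$. \B\ref{low}

\vn
\textbf{Remark.} The word of $H_{h-n,n}[p]$ has $I=\{0,\dots,h-1\}$, $\tau i\equiv i+n \bmod h$ and $v_i=i/h$. So for minimal $G$ we have $P=\emptyset$ and $Z=0$. Only $\cT$ occurs, and \ref{low}(b) is the theorem of \cite{Min}.

\section{Removing closed stretches}

Let $\Lambda$ be a union of open intervals whose end points are slopes of $\cT$. Let $\cZ(\Lambda)$ be the set of $Z$ such that $K_\la(1+Z)$ has dimension $1$ for $\la\in\Lambda$ and dimension $0$ for $\la\notin\Lambda$.

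\pt\label{conn}\textbf{Proposition.} \emph{Every non-empty open subset of $\cZ(\Lambda)$ contains a $Z$ such that $K_\la(1+Z)$ is connected for all $\la\in\Lambda$.}

\vn
\textbf{Proof.} Take $Z$ in the open subset, and write $U=1+Z$ and $K_\mu=K_\mu(U)$. Suppose $K_\la$ is disconnected for some $\la\in\Lambda$. We will choose $y\in k^Q$ and a linear form $\theta$ in the $P$-coordinates, and put
$$U_t(x)=Ux+t\theta(x)y=U(x+t\theta(x)y).$$
We show that, for almost all $t\in k$, the matrix $U_t-1$ lies in $\cZ(\Lambda)$, no $K_\mu(U_t)$ with $\mu\in\Lambda$ has more components than $K_\mu$, and $K_\la(U_t)$ has fewer. The proposition then follows by induction.

Put
$$\tilde K_\mu=\{(x,z)\in E\times k\mid (U(x+zy),x)\in D_\mu\}.$$
In this group $K_\mu$ is given by $z=0$, and $K_\mu(U_t)$ by $z=t\theta(x)$. For $\mu\notin\Lambda$ the function $z$ has finite fibres, so $K_\mu(U_t)$ is finite for almost all $t$. From now on let $\mu\in\Lambda$.

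Take $\pi$ and $g'$ as in \ref{normal}. The columns of $g'$ form a homogeneous basis of $E$, indexed by the junctions. In this \emph{junction basis} the equations take the form \eqref{sys}. There is exactly one rising and one falling $\mu$-stretch.

\vn\textbf{(1)} \emph{A general form $\theta$ in the $P$-coordinates is non-zero on the identity component $K_\mu^0$. A general $y\in k^Q$ has a non-zero junction coordinate on the falling $\mu$-stretch.}\\
An element of $K_\mu$ with zero $P$-coordinates lies in $K_\mu(1)$. By \ref{stretch}(iii) there are only finitely many such elements. This gives the first statement.

The group $\{(x,y)\in E\times k^Q\mid (U(x+y),x)\in D_\mu\}$ does not depend on $Z$, up to the substitution $y\mapsto y+Zx$. For $Z=0$ it has dimension $\#Q$: each rising stretch gives one parameter, and by \ref{stretch}(iii) each falling stretch gives one condition on $y$. If all $y\in k^Q$ vanished on the falling stretch of $\pi$, the dimension would be $\#Q+1$, by \ref{stretch}(ii). \B(1)

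\vn
Since $K_\la$ is disconnected, there is a closed $\la$-stretch, say with $m$ steps. Along it the degrees are multiples of $\la$ and advance by $\la$. So it has a junction of degree zero; let $b$ be the corresponding basis vector. Let $E^+$ be spanned by the junction vectors on all rising stretches. It contains every $K^0_\mu$. There are two cases.

\vn\textbf{(2)} \emph{The case $b\notin k^Q+E^+$.}\\
Choose $\theta$ with $\theta(b)\neq0$, vanishing on the graded subspace $k^Q+E^+$ and in all non-zero degrees. It is a form in the $P$-coordinates. Choose $y$ general.

By (1) and \ref{stretch}(ii), $z$ takes finitely many values on $\tilde K_\mu$. Hence $\tilde K_\mu^0=K_\mu^0$, and $\theta$ also takes finitely many values. For almost all $t$ the equation $z=t\theta$ therefore forces $z=\theta=0$. So
$$K_\mu^0\subset K_\mu(U_t)=K_\mu\cap\Ker\theta .$$
The vectors $(c,c^p,\dots,c^{p^{m-1}})$ with $c\in\FF_{p^m}$ span $k^m$. Hence $b$ lies in the span of $K_\la$, and $K_\la(U_t)\ne K_\la$. \B(2)

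\vn\textbf{(3)} \emph{The case $b\in k^Q+E^+$.}\\
Choose $y\in k^Q\cap(b+E^+)$, and choose $\theta$ general. As $y$ vanishes on all falling stretches, $z$ maps $\tilde K_\mu^0$ onto $k$. So $\dim\tilde K_\mu=2$, and $K_\mu/K_\mu^0\to\tilde K_\mu/\tilde K_\mu^0$ is surjective.

For $\mu=\la$ this map is not injective. Indeed, the $b$-coordinate $c$ of $x$ satisfies $c=(c+z)^{p^m}$. This equation defines a connected curve, and $\tilde K_\la^0$ maps onto it. So $\tilde K_\la^0$ has a point with $z=0$ and $c=1$. That point lies in $K_\la$ but not in $K_\la^0$.

It remains to show that $K_\mu(U_t)\cap\tilde K_\mu^0$ is a connected curve for almost all $t$. By (1) the map $f=(z,\theta):\tilde K^0_\mu\to k^2$ is surjective, with finite kernel $F$. For a line $L\subset k^2$ let $Y_L$ be the identity component of $f^{-1}(L)$. Then $f^{-1}(L)=Y_L+F$. For $L\ne L'$ we have $Y_L+Y_{L'}=\tilde K_\mu^0$, and hence
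$$F=(F\cap Y_L)+(F\cap Y_{L'}).$$
So a given proper subgroup of $F$ equals $F\cap Y_L$ for at most one $L$. Therefore $f^{-1}(L)$ is connected for almost all $L$. \B(3), \ref{conn}

\section{Short cuts and proofs of the theorems}

The next lemma is in the spirit of the Cayley--Hamilton method of \cite{NP}. Its words play the role of the Coxeter elements in \cite{HNY,SSY}.

\pt\label{cut}\textbf{Lemma.} \emph{Let $w$ be a $\pi$-word with at most one rising $\la$-stretch for each $\la$. Let $\cT_w$ be the polygon of its slopes, and let $N_w\subset N$ be spanned by the $e_i$, for $i$ a step of $w$. Let $\Phi'=\tilde\pi\Phi$, where $\tilde\pi\in\cP$ is the monomial lift of $\pi$ with powers of $p$ as entries.}

\emph{Let $\xi$ lie strictly above $\cT_w$ between the end points. Then $\xi$ is the polygon of $(N_w,u\Phi')$ for some $u\in\cP^+$ which acts only on $N_w$.}

\vn
\textbf{Proof.} Renumber the basis of $N_w$ by $\ZZ/m$, such that $\Phi'e_a\in p^{\ZZ}e_{a+1}$ and step $0$ has the smallest slope. By hypothesis, the steps below any given slope form an arc. So there are nested intervals
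$$[0,1]=[a_1,b_1]\subset\dots\subset[a_{m-1},b_{m-1}],\qquad b_l-a_l=l,$$
such that the steps $a_l,\dots,b_l-1$ have the $l$ smallest slopes. Write $(\Phi')^le_{a_l}=p^{n_l}e_{b_l}$.

Let $u-1$ be the sum of the elementary maps
$$e_{b_l}\mapsto p^{\,y-n_l}e_{a_l}$$
over the interior break points $(l,y)$ of $\xi$. Such a map raises $v$ by $y-\cT_w(l)>0$. Hence $u\in\cP^+$.

The matrix of $u\Phi'$ has entries in $\mathbb Q_p$, so the isocrystal has the Newton polygon of its characteristic polynomial. Draw the graph of this matrix on the vertices $a_{m-1},\dots,b_{m-1}$. Besides the arrows $a\to a+1$ it has the arrows $b_l-1\to a_l$ and $b_{m-1}\to a_{m-1}$. Each of these goes from a vertex $\ge0$ to a vertex $\le0$. So every simple cycle passes through $0$ and uses exactly one of them. The characteristic polynomial is therefore
$$T^m-\sum_{(l,y)}p^yT^{m-l}-p^{\xi(m)},$$
and its polygon is $\xi$. \B

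\pt\label{shape} Suppose $Z\in\cZ(\Lambda)$, and $K_\la(1+Z)$ is connected for all $\la\in\Lambda$. Take $\pi$ as in \ref{normal}. By \ref{stretch}(i), the ranges of the non-constant $\pi$-words are the components of $\Lambda$, and \ref{cut} applies to each of these words. The constant $\pi$-words have slopes outside $\Lambda$, and $\Phi'$ is isoclinic on each of them.

\pt\textbf{Proof of \ref{contact}(b).} Put $\Lambda=\Lambda(\xi)$. By \ref{conn} we may assume that we are in the situation of \ref{shape}.

Let $\mu$ be an end point of a component of $\Lambda$, and let $w$ be the $\pi$-word of that component. The side of slope $\mu$ meets $\xi$ without being contained in it. So it is primitive, and it meets $\xi$ in exactly one end point. In particular $\mu$ bounds no other component. A constant $\pi$-word of slope $\mu$ would use all steps of this side, whereas $w$ uses at least one. Hence $w$ contains all steps of slope $\mu$.

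Thus the polygons $\cT_w$ are exactly the parts of $\cT$ above which $\xi$ lies strictly. Apply \ref{cut} to each of them. This gives $\xi\in\cN(\pi)=\cN(1+Z)$, and we conclude by \ref{family}. \B\ref{contact}

\pt\label{pfmain}\textbf{Proof of \ref{main}.} Put $\Lambda=(\la_{\min},\la_{\max})$. Choose a minimal set of words $w_1,\dots,w_r$ whose ranges cover $\Lambda$. Exactly one of them contains the slope $\la_{\min}$, and exactly one contains $\la_{\max}$.

Cut each $w_j$ at a step of its smallest slope and at a step of its largest slope; the choice is made more precise in (2). Let $I_j^+$ be the set of points from the low cut to the high cut, and $I_j^-$ the set of the other points of $w_j$. We have the \emph{blocks} $I_1^-,I_1^+,\dots,I_r^-,I_r^+$, followed by the remaining words. Let $\cL$ be the vector space of those $Z$ which map each block into the sum of itself and the later blocks.

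\vn\textbf{(1)} \emph{A general $Z\in\cL$ lies in $\cZ(\Lambda)$.}\\
For $\la\notin\Lambda$ there can be no rising stretch. Let $\la\in\Lambda$. The equations of $K_\la(1+Z)$, one for each step, define an additive endomorphism of $E$. It is triangular with respect to the words. Suppose $\la$ is in the range of $w_j$. For $x$ supported on $I_j^+$, the only equations of $w_j$ which do not hold automatically are those of the $\#I_j^+-1$ steps inside $I_j^+$. So this diagonal block is not an isogeny, and $\dim K_\la(1+Z)\ge1$.

For the opposite inequality we may assume, by \ref{stretch}(i), that $\la$ is not a slope. List the points of $C_\la\cup R_\la$ word by word, in the order of the blocks. Read each word starting after a step of largest slope, namely the high cut if there is one. The list alternates: it is $c_1,r_1,\dots,c_n,r_n$ with $c_l\in C_\la$ and $r_l\in R_\la$. The matrix which sends $r_l$ to $c_{l+1}$ for $l<n$ belongs to $\cL$. So $Z_\la$ has corank at most $1$ for general $Z$. \B(1)

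\vn\textbf{(2)} \emph{Let $\la$ be $\la_{\min}$ or $\la_{\max}$, with denominator $h$ and multiplicity $mh$ in $\cT$. For suitable cuts and general $Z\in\cL$ we have $\#K_\la(1+Z)\ge p^{(m-1)h}$.}\\
Let $\la=\la_{\min}$. Then $K_\la(U)$ is the group of fixed points of the $p$-linear map
$$x\mapsto x',\qquad x'_{\tau i}=(Ux)_i^p,$$
on the space with coordinates $x_{\tau i}$, $s_i=\la$. Its order is $p^\rho$, where $\rho$ is the rank of a high iterate. A lower bound for $\rho$ is an open condition, so it suffices to find one $Z$.

In a non-constant word, a maximal path of slope $\la$ runs from $Q$ to $P$. The points of $P\cup Q$ divide it into segments of $h$ steps. Take such a path in the relevant $w_j$, and take the first segment which ends in $Q$ or at the end of the path. Put the low cut in this segment.

The other $(m-1)h$ steps of slope $\la$ now form constant words, and paths from $Q$ to $P$ which each stay in one block. Let $Z$ send the end of each of these paths to its beginning. Then the $p$-linear map is block triangular, and bijective on the block of each path and each constant word. So $\rho\ge(m-1)h$.

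For $\la_{\max}$ use the $p^{-1}$-linear map $y'_i=(U^{-1}y)_{\tau i}^{1/p}$, with $U^{-1}=1-Z$. Now the paths run from $P$ to $Q$, and $Z$ sends the beginning of each to its end. The argument is otherwise the same. \B(2)

\vn
By \ref{conn} there is a $Z$ as in \ref{shape} which satisfies both inequalities in (2). There is a single non-constant $\pi$-word $w$, and it contains both extreme slopes. So the number of steps on constant $\pi$-words of slope $\la_{\min}$ is a multiple of $h$ smaller than $mh$. By (2) and \ref{stretch}(i) it equals $(m-1)h$. The same holds for $\la_{\max}$. Hence $\cT_w$ is the part of $\cT$ between $A$ and $B$. Apply \ref{cut} and \ref{family}. \B\ref{main}

\section{Polarizations}

\pt Let $G$ be the $p$-kernel of a principally polarized abelian variety. Then $I$ has an involution $i\mapsto i^*$ which commutes with $\tau$ and satisfies $\ep_{i^*}=1-\ep_i$. Give $M$ a symplectic form with $\langle e_i,e_{i^*}\rangle=\pm1$ and all other products zero. Insert signs in $\Phi$, and accordingly in $D_\la$, such that $\langle\Phi x,\Phi y\rangle=p\langle x,y\rangle^\sigma$. The signs affect none of the arguments above.

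By convexity we can choose the string such that $v_{i^*}=1-v_i$. This replaces the normalization in \ref{string}, which was not used in \ref{family}--\ref{touch}. Now $s_{i^*}=1-s_i$ and $Q=P^*$.

Intersect $\cP$ and $\cP^+$ with the symplectic group. The quotient is the group of graded symplectic automorphisms of $E$, which is connected and reductive. The symplectic $u\equiv1\bmod p$ map onto the symplectic $1+Z$. Up to signs, these $Z$ are the symmetric matrices. Lemma \ref{normal} holds inside the symplectic group, with $\pi$ a signed permutation commuting with $*$. In its proof, replace elementary matrices by root elements.

The stratum $S_G$ depends only on the isomorphism class of $G$, see \cite{EO}, 9.4. Every principally quasi-polarized $p$-divisible group over $k$ comes from a principally polarized abelian variety, see \cite{Ha1}, Proposition 5.3. So by \ref{words} and \ref{family}, the polygons on $S_G$ are those of the $u\Phi$, where $u\in\cP$ is symplectic and lifts some $1+Z$.

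\pt\textbf{Proof of \ref{pol}.} All minors of a general symmetric matrix are non-zero, so (a) follows from \ref{touch}.

For (b) put $\Lambda=(\la_{\min},\la_{\max})$, and let $v$ have minimum $0$ on each word of $G'$. Cut only the word of $G_0$. Choose the low cut as in \ref{pfmain}(2), and let the high cut be its image under $*$. Let $I^+$ consist of the points from the low cut to the high cut, together with the words of $G'$. Its complement is $I^-=(I^+)^*$. Put $P^\pm=P\cap I^\pm$, $Q^\pm=Q\cap I^\pm$ and $\cL^\pm=\Hom(k^{P^\pm},k^{Q^\pm})$.

Let $Z=Z^++Z^-$ with $Z^\pm\in\cL^\pm$, and let $\mu\in\Lambda$. Then $K_\mu(1+Z)=K^+(Z^+)\times K^-(Z^-)$, with factors supported on $I^\pm$.

\vn\textbf{(1)} \emph{For general $Z^\pm$, the group $K^+$ is a connected curve and $K^-=0$.}\\
Put
$$S^\pm=\{(x,y)\in k^{I^\pm}\times k^{Q^\pm}\mid (x+y,x)\in D_\mu\}.$$
In $I^\pm$ the number of rising stretches minus the number of falling stretches is $\pm1$. As in \ref{conn}(1), this gives $\dim S^\pm=\#Q^\pm\pm1$. Consider the pairs $(Z^\pm,x)$ such that $x\in K^\pm(Z^\pm)$ has a non-zero $P$-coordinate. Through $y=Z^\pm x$ they form a bundle of affine spaces over an open subset of $S^\pm$. If non-empty, this variety has dimension $\dim\cL^\pm\pm1$.

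So for general $Z^-$ every $x\in K^-$ has zero $P$-coordinates, and thus lies in $K_\mu(1)$. Each rising or closed stretch in $I^-$ meets $P$. Hence $x=0$.

Each falling or closed stretch in $I^+$ meets $Q$. Use $x_i$ and $x_i+y_i$ as independent variables at the points of $Q$. Then \eqref{sys} falls into chains without loops, so $S^+$ is irreducible. Every $K^+$ has dimension at least $1$, and has only finitely many points with zero $P$-coordinates. Hence the generic fibre of $K^+$ over $\cL^+$ is an irreducible curve. Being a group, it is geometrically connected. \B(1)

\vn
The symmetric $Z$ in $\cL^+\times\cL^-$ form the graph of an isomorphism $\cL^+\to\cL^-$. So $Z^+$ and $Z^-$ can both be general. The $p$-linear map in \ref{pfmain}(2) is triangular with respect to $I^\pm$, so its bound for $\la_{\min}$ holds for such $Z$.

Take a symplectic $\pi$. As in \ref{pfmain}, and by symmetry, there is one non-constant $\pi$-word $w$, and $\cT_w$ is the part of $\cT$ between $A$ and $B$. Let $w$ have $2n$ steps. The involution acts on it as the half turn.

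\vn\textbf{(2)} \emph{For symmetric $\xi$, the element $u$ in} \ref{cut} \emph{can be chosen symplectic.}\\
Number the vertices $1-n,\dots,n$. For each interior break point $(l,y)$ with $l\le n$ take the symplectic root element containing $e_{b_l}\mapsto p^{y-n_l}e_{a_l}$. For $l=n$ this is its only term. For $l<n$ it has the second term $e_{a_l+n}\mapsto\pm p^{y-n_l}e_{b_l-n}$.

All these terms lead from $[1,n]$ to $[1-n,0]$. So the product $u$ of the root elements is $1$ plus the sum of the terms. The second term creates a cycle of length $2n-l$ and valuation $n-l+y$. These are the coordinates of the break point symmetric to $(l,y)$. The computation in \ref{cut} now gives the polygon $\xi$. \B(2), \ref{pol}

\section{Some comments}

\pt\label{cor}\textbf{Corollary.} \emph{Suppose all sides of $\cT$ are primitive. Let $\xi$ lie on or above $\cT$, and suppose it does not miss three consecutive vertices of $\cT$. Then $\xi$ occurs if and only if there is a matrix $Z$ whose minors $\det Z_\la$ vanish exactly at the vertices missed by $\xi$.}

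\vn
\textbf{Proof.} A polygon meets a primitive side only if it contains one of its end points. So by \ref{touch} and \ref{stretch}(i), the conditions in \ref{contact} need only be checked for $\la$ not a slope. When $\la$ passes a primitive side, $Z_\la$ gains or loses a row and a column, exchanges one row or one column, or stays the same. Its corank thus changes by at most one. Every missed vertex has a neighbour where the corank is zero. Now apply \ref{contact}. \B

\pt\label{ex}\textbf{Example.} The word $0^41^20^31^3$ has a taut polygon with four primitive sides, of slopes $1/4$, $1/3$, $1/2$, $2/3$. The minors at the three interior vertices are
$$z_{11},\qquad z_{11}z_{22}-z_{12}z_{21},\qquad z_{12}.$$
If the outer two vanish, so does the middle one. The other seven vanishing patterns are realized with corank at most one. So every polygon on or above $\cT$ occurs, with a single exception: the one with slopes $2/7$ and $3/5$. In particular the word ``strictly'' cannot be omitted from \ref{main}.

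\pt\textbf{Remark.} Some linking hypothesis is needed in \ref{main}. If $\la$ is not a slope and lies in no range, then $Z_\la$ is the empty matrix. Every occurring polygon then contains the corresponding vertex of $\cT$.

\pt\label{open} The results above leave the following cases open in general.
\begin{itemize}
\item Polygons which meet a non-primitive side without containing it, other than those in \ref{main}. This includes polygons which leave a non-primitive first side before $A$.
\item Polygons for which every $Z$ in \ref{contact}(a) has some $K_\la$ of dimension at least two.
\item The analogue of \ref{main} when two ranges merely share an end point, and the analogue of \ref{pol}(b) for the other linked $G$.
\end{itemize}

\end{document}
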